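\documentclass[12pt,reqno]{amsart}
\title{Strong Spectral Gap Absorption and Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Gorfine proved that spectral gap is preserved under tensor products for simply connected semisimple groups without compact factors over local fields of characteristic zero. We prove a stronger principle: almost invariant vectors of a tensor product are almost invariant under each factor. It holds in every characteristic, and for every non-compact boundary-transitive group of tree automorphisms without non-trivial finite dimensional unitary representations. For these groups, we show that smooth matrix coefficients of non-spherical representations decay at least as fast as $2^{-n/4}$ in the distance $n$. For algebraic groups of rank one over non-archimedean local fields, we show that every non-trivial irreducible unitary representation outside the spherical complementary series is $L^{7+\epsilon}$. Both constants are optimal. We also extend the solution of the Bekka--Valette conjecture to positive characteristic and to tree lattices.
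\end{abstract}
\maketitle

\section{Introduction}
A unitary representation $\pi$ of a locally compact group $G$ has a \emph{spectral gap} if $1\nprec\pi$. We say that $G$ has \emph{absorption} if $\pi\otimes\rho$ has a spectral gap whenever $\pi$ has one. A non-trivial irreducible finite dimensional $\pi$ is an obstruction, since $1\le\pi\otimes\bar\pi$. One would like to know when it is the only obstruction.

Gorfine \cite{Go} proved absorption for products of simply connected, isotropic, almost simple groups over local fields of characteristic zero. This completed work of Cowling \cite{Cow}, Bekka \cite{Bek}, Oh \cite{Oh}, and Bader and Sauer \cite{BS}. The hard case was that of $p$-adic groups of rank one. There the proof uses a finiteness theorem of Abe and Herzig \cite{AH} for the ends of complementary series, which is proved by global methods. We give local arguments, which apply to many more groups and yield a stronger conclusion.

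\begin{definition}
$G$ has \emph{strong absorption} if, for all unitary representations $\pi$ and $\rho$, every sequence of unit vectors that is almost invariant under $\pi\otimes\rho$ is almost invariant under $g\mapsto\pi(g)\otimes 1$.
\end{definition}

Strong absorption implies absorption, because $\pi\otimes1$ is a multiple of $\pi$. By a \emph{tree group} we mean a non-compact, totally disconnected group with a continuous, proper, type-preserving action on a locally finite tree, all of whose degrees are at least $3$, that is transitive on the boundary.

\begin{theorem}\label{main}
Let $G$ be a finite product of groups of the following kinds:
\begin{enumerate}
\item $\bG(k)$, where $k$ is a local field of any characteristic and $\bG$ is a connected, simply connected, almost simple and isotropic $k$-group;
\item connected non-compact simple Lie groups, with any center;
\item tree groups without non-trivial finite dimensional unitary representations.
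\end{enumerate}
Then $G$ has strong absorption. In particular, $1\nprec\pi$ implies $1\nprec\pi\otimes\rho$.
\end{theorem}

The strong form passes from a family of subgroups to the normal subgroup that they generate. This reduces the algebraic case to $SL_2$. It also shows that, in characteristic zero, finite dimensional representations are the only obstruction for all connected linear algebraic groups, reductive or not (corollary \ref{linear}).

A general tree group need not contain a copy of $SL_2$, and its unitary dual is not known explicitly. We treat these groups through a pointwise estimate in the style of \cite{CHH}. Fix an edge, with stabilizer $B$ and vertex stabilizers $K_0,K_1$. Let $|g|$ be the distance by which $g$ moves the midpoint of the edge. Let $\mu_i$ be the uniform probability measure on $K_i\setminus B$, and put $\nu(\pi)=\|\pi(\mu_0)\pi(\mu_1)\|$.

\begin{theorem}\label{decay}
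Let $G$ be a tree group without non-trivial finite dimensional unitary representations, and $\pi$ a unitary representation. Put $\theta=\max\{2^{-1/4},\nu(\pi)^{1/2}\}$. Then, for all smooth unit vectors $\xi,\eta$,
\[
|\langle\pi(g)\xi,\eta\rangle|\le 2\,\dim\langle B\xi\rangle\,\dim\langle B\eta\rangle\;\theta^{|g|}.
\]
If $\pi$ has a spectral gap, then $\theta<1$. If $\pi$ has no $K_0$-fixed vectors, then $\theta=2^{-1/4}$.
\end{theorem}

The rate $2^{-1/4}$ depends neither on the group nor on the tree, and it is attained (proposition \ref{sharp}). The closest earlier work is that of Houdayer and Morando \cite{HM}, who proved that these groups are of type I. We do not use their theorem, but we start from the same two facts: $G$ is an amalgam of compact groups, and its Hecke algebras grow slowly. Liang \cite{Li} studied the exponents of a single admissible representation of such a group; here the point is uniformity.

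Let $\hat G_p$ be the set of irreducible unitary representations whose matrix coefficients, on some dense subspace, lie in $L^{p+\epsilon}(G)$ for all $\epsilon>0$. We extend to our groups the filtration theorem of \cite{Go}: a closed subset of $\hat G$ that avoids $1$ lies in some $\hat G_p$ (corollary \ref{filtration}). In rank one and characteristic zero, Gorfine obtains an exponent that works for all representations outside the spherical complementary series. We determine the best exponent that works for all groups and all fields.

\begin{theorem}[Theorem \ref{table} and proposition \ref{sharp}]\label{seven}
Let $\bG$ be a connected, simply connected, almost simple group of rank one over a non-archimedean local field $k$ of any characteristic. Every non-trivial irreducible unitary representation of $G=\bG(k)$ outside the spherical complementary series lies in $\hat G_7$. For every $k$ there is a $\bG$ for which $7$ cannot be lowered.
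\end{theorem}

Some cases of the upper bound are contained in known computations of reducibility points: see Keys \cite{Keys} for $SU_3$, and \cite{Tad,BHLS} for $GL_2(D)$. Abe and Herzig \cite{AH} give a finite list of candidates in characteristic zero. Solleveld \cite{Sol} computes the related Hecke algebra parameters for many groups, and reduces their study to characteristic zero. Our upper bound uses none of these results. It comes from restricting a matrix coefficient to small unipotent subgroups.

Finally, Gorfine used absorption, together with the spectral gap of $L^2_0(G/\Gamma)$, to prove a conjecture of Bekka and Valette \cite{BeV}. Strong absorption makes the second input unnecessary. This matters for tree lattices, where that input can fail \cite{BL}.

\begin{theorem}\label{lattice}
Let $\Gamma$ be a lattice in a group $G$ as in theorem \ref{main}.
\begin{enumerate}
\item No non-trivial finite dimensional unitary representation of $\Gamma$ is weakly contained in the restriction of a unitary representation of $G$.
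\item If the finitely generated subgroups of $\Gamma$ are residually finite, then the restrictions from $G$ are not Fell dense among the unitary representations of $\Gamma$. This applies when all factors of $G$ are algebraic, and when $G$ is a tree group.
\end{enumerate}
\end{theorem}

\subsection{Structure of the Paper}
Section \ref{prelim} collects notation and standard facts. In section \ref{abs} we deduce theorem \ref{main} from theorem \ref{decay}, which is proved in section \ref{paths}. Section \ref{rankone} proves theorem \ref{seven} and the optimality of both constants. Section \ref{lat} treats lattices. The appendix lists the groups of rank one and constructs the subgroups used in section \ref{rankone}.

\section{Preliminaries}\label{prelim}
Groups are locally compact and second countable. Representations are unitary, except for Jacquet modules.

\subsection{Almost Invariant Vectors}
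A sequence of unit vectors $\xi_n$ is \emph{almost invariant} if $\pi(g)\xi_n-\xi_n\to0$ for each $g$. The convergence is then uniform on compact sets. Indeed, for $f\in C_c(G)$ of integral $1$, dominated convergence gives $\pi(f)\xi_n-\xi_n\to0$, and the orbit maps of the vectors $\pi(f)\xi_n$ are equicontinuous. So such a sequence exists if and only if $1\prec\pi$.

\subsection{Tree Groups and Their Hecke Algebras}
Let $G$ be a tree group, and write $[K_i:B]=q_i+1\ge3$. Each vertex stabilizer is transitive on every sphere around its vertex \cite[Lemma 3.1.1]{BM}. Hence $G=K_0*_BK_1$ is unimodular and non-amenable, and
\[
G=\bigsqcup_{w\in W}BwB,\qquad K_i=B\sqcup Bs_iB,
\]
where $W=\langle s_0,s_1\rangle$ is the infinite dihedral group. For $g\in BwB$, the number $|g|$ is the length $|w|$. We normalize $\vol(B)=1$. For a reduced word $w=s_{i_1}\cdots s_{i_n}$, the volume of $BwB$ is $q_w=q_{i_1}\cdots q_{i_n}$.

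\begin{lemma}\label{nu}
If $\pi$ has a spectral gap, then $\nu(\pi)<1$. If $\pi$ has no $K_0$-fixed vectors, then $\nu(\pi)\le1/2$.
\end{lemma}
\begin{proof}
Let $P_i$ and $P_B$ be the projections onto the $K_i$-fixed and the $B$-fixed vectors. Then $\pi(\mu_i)=P_i-q_i^{-1}(P_B-P_i)$, which gives the second claim. It also shows that a unit vector whose norm is almost preserved by $\pi(\mu_i)$ is close to a $K_i$-fixed vector. So if $\nu(\pi)=1$, there are unit vectors almost invariant under both $K_1$ and $K_0$.
\end{proof}

Let $\cH(G)$ be the convolution algebra of locally constant, compactly supported functions, with the $L^2$ inner product. A \emph{type} is an irreducible representation $\beta$ of $B$, and $d_\beta$ is its dimension. The algebra $\cH(B)$ is a direct sum of matrix algebras, one for each type. Fix a minimal projection $e_\beta$ in each of them; it satisfies $e_\beta(1)=d_\beta$. Let $\cH_w(\alpha,\beta)$ be the space of elements of $e_\alpha\cH(G)e_\beta$ that are supported on $BwB$.

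For $g\in BwB$, Frobenius reciprocity for the action of $B\times B$ on $BwB$ gives
\begin{equation}\label{mackey}
\dim\cH_w(\alpha,\beta)=\dim\{T:\alpha(b)T=T\beta(g^{-1}bg)\ \text{ for } b\in B\cap gBg^{-1}\}\le d_\alpha d_\beta .
\end{equation}

\begin{lemma}\label{factor}
If $|ww'|=|w|+|w'|$, then convolution defines an isomorphism
\[
\bigoplus_\beta\cH_w(\alpha,\beta)\otimes\cH_{w'}(\beta,\alpha')\longrightarrow\cH_{ww'}(\alpha,\alpha').
\]
Different summands have orthogonal images, and on the summand of $\beta$ we have $\langle xy,x'y'\rangle=\langle x,x'\rangle\langle y,y'\rangle/d_\beta$.
\end{lemma}
\begin{proof}
Write $BwB=\bigsqcup g_iB$ and $Bw'B=\bigsqcup Bg'_j$. The open sets $g_iBg_j'$ cover $Bww'B$, and a comparison of volumes shows that they are disjoint. After decomposing functions accordingly, it is enough to prove the same statements for the map $\bigoplus_\beta\cH(B)e_\beta\otimes e_\beta\cH(B)\to\cH(B)$. This map multiplies a column by a row. On the block of $\beta$, the inner product is $d_\beta$ times the Hilbert--Schmidt one, and the statements follow.
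\end{proof}

\subsection{Algebraic Groups of Rank One}\label{algprelim}
Let $G=\bG(k)$ be as in theorem \ref{seven}. It is a tree group, acting on its Bruhat--Tits tree. Replacing $k$ by a finite extension, we assume that $\bG$ is absolutely almost simple. Let $\varpi$ be a uniformizer and $q$ the order of the residue field.

Let $\kappa:k^*\to G$ be the cocharacter $\diag(y,1,\dots,1,y^{-1})$ of the appendix. Its centralizer $M$ is the Levi factor of two opposite minimal parabolic subgroups $MN$ and $M\bar N$, where $a=\kappa(\varpi^{-1})$ expands $N$. Let $\delta$ be the modulus of the action of $M$ on $N$, and define $h$ by $\delta(a)=q^h$.

Each $n\in N\setminus\{1\}$ factors uniquely as $n=\bar n_1w(n)\bar n_2$, where $\bar n_i\in\bar N$ and $w(n)$ represents the non-trivial element of the relative Weyl group. Fix one of the elements $w(n)$, call it $w$, and put
\[
m(n)=w^{-1}w(n)\in M,\qquad |n|=\delta(m(n))^{-1/(2h)},\qquad |1|=0 .
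\]
For elements of $N$, the symbol $|n|$ will always have this meaning. We have $m(ana^{-1})=m(n)a^{-2}$ and $|ana^{-1}|=q|n|$, and $\bar n_1,\bar n_2\to1$ as $|n|\to\infty$. The balls $\{|n|\le r\}$ are compact open subgroups of $N$; they form the Bruhat--Tits filtration \cite[\S1.4]{Ti79}.

The next fact is familiar from the theory of Moufang sets \cite{DW}.
\begin{lemma}\label{hua}
The elements $m(n)$ generate $M$.
\end{lemma}
\begin{proof}
Since $w(n^{-1})=w(n)^{-1}$, the group $M'$ that they generate consists of the products of an even number of elements $w(n)$. It contains $w^2$ and is normalized by $w$. The factorization above shows that $\bar NM'\cup\bar NM'w\bar N$ is stable under left multiplication by $\bar N$ and by $w^{\pm1}$. These generate $G$ \cite[I.1.5.4, I.2.3.1]{Mar}, so the Bruhat decomposition gives $M=M'$.
\end{proof}

We recall the description of a non-tempered $\pi\in\hat G$, which is valid in every characteristic \cite{Ber,Cas,Ren}. The space $V$ of smooth vectors is admissible, and is a Langlands quotient. Thus there are an irreducible, finite dimensional unitary representation $\sigma$ of $M$ and a number $s\in(0,1]$ such that the unnormalized Jacquet module $V_N$ is
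\[
\sigma\delta^{(1-s)/2}\qquad\text{or}\qquad\sigma\delta^{(1-s)/2}\oplus\sigma^w\delta^{(1+s)/2}.
\]
Casselman's pairing is a non-degenerate $M$-invariant sesquilinear pairing between $V_N$ and $V_{\bar N}$. For $\xi,\eta\in V$ and all $m\in M$ with $\delta(m)$ small enough, it satisfies
\begin{equation}\label{cas}
\langle\pi(m)\xi,\eta\rangle=\langle m\xi_N,\eta_{\bar N}\rangle .
\end{equation}
Put $\Delta=(1-s)h$. If $\Delta>0$, the Cartan decomposition gives $\pi\in\hat G_{2h/\Delta}$. The non-trivial $\pi$ with $\sigma=1$ are spherical, and form the \emph{spherical complementary series}.

\section{Strong Absorption}\label{abs}
In this section we assume theorem \ref{decay} and deduce theorem \ref{main}. The reduction to small groups is the following observation.

\begin{lemma}\label{gen}
Let $\phi_j:H_j\to G$ be continuous homomorphisms from groups with strong absorption. If the conjugates of their images generate $G$ as an abstract group, then $G$ has strong absorption.
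\end{lemma}
\begin{proof}
Let $\xi_n$ be almost invariant under $\pi\otimes\rho$. The elements $g$ with $(\pi(g)\otimes1)\xi_n-\xi_n\to0$ form a subgroup, which contains every $\phi_j(H_j)$. It is normal, because $\pi(xgx^{-1})\otimes1$ is the conjugate of $\pi(g)\otimes1$ by $(\pi\otimes\rho)(x)$.
\end{proof}

For tree groups we deform a representation in norm, in the spirit of Julg and Valette \cite{JV}.

\begin{proposition}\label{treeSA}
A tree group without non-trivial finite dimensional representations has strong absorption.
\end{proposition}
\begin{proof}
We first prove absorption. Suppose that $\pi$ has a spectral gap. By theorem \ref{decay}, a high tensor power of $\pi\otimes\rho$ has square-integrable coefficients on a total set of vectors. It is therefore weakly contained in the regular representation \cite[Theorem 1]{CHH}. As $G$ is not amenable, $\pi\otimes\rho$ has a spectral gap.

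Applying this to direct sums, we find a constant $c>0$ such that, for every $\pi$ without $K_0$-fixed vectors, every $\rho$ and every vector $\eta$,
\begin{equation}\label{unif}
\max_{g\in K_0\cup K_1}\|(\pi\otimes\rho)(g)\eta-\eta\|\ge c\|\eta\| .
\end{equation}

Now let $\pi$ be arbitrary, let $\xi_n$ be almost invariant under $\pi\otimes\rho$, and fix $0<t<1$. Let $Y$ be the spectral subspace of $(P_0-P_1)^2$ for $(t^2,1]$. It consists of $B$-fixed vectors and is stable under $P_0$ and $P_1$, hence under all $B$-bi-invariant elements of $\cH(G)$. So $Y$ is the whole space of $B$-fixed vectors in the subrepresentation $\pi_1$ that it generates. Each $K_0$-fixed $\xi\in Y$ satisfies $\|\xi-P_1\xi\|\ge t\|\xi\|$, so $\pi_1$ has a spectral gap. By absorption, the component of $\xi_n$ in $\pi_1\otimes\rho$ tends to $0$.

On the orthogonal complement $\pi_2$ we have $\|P_0-P_1\|\le t$. Hence there is a unitary $u$ on its $B$-fixed vectors with $uP_1u^*=P_0$ and $\|u-1\|\le2t$. Extend $u$ by the identity, so that it commutes with $B$. Define a representation $\pi'$ of $K_0*_BK_1$ as $\pi_2$ on $K_0$ and as $u\pi_2u^*$ on $K_1$. Then $\|\pi'(g)-\pi_2(g)\|\le4t$ on $K_0\cup K_1$.

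The range of $P_0$ is fixed by $\pi'(G)$, so its complement is a subrepresentation of $\pi'$ to which \eqref{unif} applies. We get
\[
\limsup_n\|((1-P_0)\otimes1)\xi_n\|\le4t/c .
\]
Since $t$ is arbitrary, $\xi_n$ is almost invariant under $\pi(K_0)\otimes1$. The same holds for $K_1$ by symmetry, and these two subgroups generate $G$.
\end{proof}

\begin{proposition}\label{realSA}
The universal cover of $SL_2(\mathbb R)$ has strong absorption.
\end{proposition}
\begin{proof}
Choose a basis $Z,X_+,X_-$ of the complexified Lie algebra with $[Z,X_\pm]=\pm X_\pm$, $[X_-,X_+]=2Z$, $Z^*=Z$ and $X_+^*=X_-$. For a smooth vector $\xi$ of $\pi\otimes\rho$, put $\mathcal E(\xi)^2=\|X_+\xi\|^2+\|X_-\xi\|^2$. We will prove that
\begin{equation}\label{poincare}
\|(\pi(g)\otimes1)\xi-\xi\|\le C_g\,\mathcal E(\xi),
\end{equation}
with $C_g$ depending only on $g$. This suffices: convolution with a fixed test function of integral $1$ changes an almost invariant sequence by $o(1)$ and makes $\mathcal E$ tend to $0$.

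By disintegration we may assume that $\pi$ is irreducible. Then it has an orthonormal basis $(v_n)_{n\in I}$, where $I$ is an interval in a coset of $\mathbb Z$, with
\[
Zv_n=nv_n,\qquad X_+v_n=a_nv_{n+1},\qquad X_-v_{n+1}=a_nv_n
\]
(see \cite{Puk}). Here $a_n\ge0$, with $a_n=0$ unless $n,n+1\in I$, and $a_n^2-a_{n-1}^2=2n$ for $n\in I$. Let $n_0\in I$ have the least absolute value. If $n_0+1\in I$, then $n_0\ge-1/2$, and the recursion gives $a_{n_0+m}\ge m$ for all $m\ge1$. Likewise, if $n_0-1\in I$, then $a_{n_0-1-m}\ge m$.

We may assume that $\xi=\sum v_n\otimes\eta_n$ is a finite sum with each $\eta_n$ smooth, since such vectors are dense in the Fr\'echet space of smooth vectors \cite[Theorem 1.3]{Pou}. Put $t_n=\|\eta_n\|$ and $\mathcal E=\mathcal E(\xi)$. The $v_{n+1}$-component of $X_+\xi$ is $y_n=a_n\eta_n+X_+\eta_{n+1}$. The $v_n$-component of $X_-\xi$ is $z_n=a_n\eta_{n+1}+X_-\eta_n$. Since
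\[
\langle y_n,\eta_n\rangle-\langle\eta_{n+1},z_n\rangle=a_n(t_n^2-t_{n+1}^2),
\]
we have $a_n|t_n-t_{n+1}|\le\|y_n\|+\|z_n\|$. Hence $\sum a_n^2(t_n-t_{n+1})^2\le2\mathcal E^2$.

Hardy's inequality states that $\sum_{m\ge1}x_m^2\le4\sum_{m\ge1}m^2(x_m-x_{m+1})^2$ for finitely supported sequences. Applied on both sides of $n_0$, it gives $\sum_{n\ne n_0}t_n^2\le8\mathcal E^2$. With $b=\min\{1,\max(a_{n_0},a_{n_0-1})\}$, it follows that $bt_{n_0}\le(\sqrt2+\sqrt8)\mathcal E$. If $b<1$, the vectors $Zv_{n_0}$ and $X_\pm v_{n_0}$ have norm at most $b$. So in all cases $\|\pi(g)v_{n_0}-v_{n_0}\|\le C'_gb$, and \eqref{poincare} follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{gen} it is enough to treat one factor. Case (3) is proposition \ref{treeSA}, and it includes $SL_2(k)$ for non-archimedean $k$. In case (2), the Lie algebra is spanned by the conjugates of a copy of $\mathfrak{sl}_2(\mathbb R)$, so lemma \ref{gen} and proposition \ref{realSA} apply. In case (1), there is a $k$-homomorphism $SL_2\to\bG$ with finite kernel, and every proper normal subgroup of $G$ is central \cite[I.1.6.3, I.1.5.6, I.2.3.1]{Mar}. We apply lemma \ref{gen} to $SL_2(k)$, or to $SL_2(\mathbb R)$ if $k$ is archimedean.
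\end{proof}

\begin{remark}
Lemma \ref{gen} gives further examples. Neretin's group is abstractly simple \cite{Kap} and contains the group of type-preserving automorphisms of a regular tree. So it has strong absorption.
\end{remark}

\begin{corollary}\label{linear}
Let $\bG$ be a connected linear algebraic group over a local field $k$ of characteristic zero. For $G=\bG(k)$, absorption, strong absorption and the absence of non-trivial finite dimensional unitary representations are equivalent.
\end{corollary}
\begin{proof}
We only need to deduce strong absorption from the last condition. Take a Levi decomposition $G=L\ltimes U$. Let $L^+$ be the image in $L$ of the $k$-points of the simply connected covers of the isotropic almost simple factors. The group $L/L^+$ is compact modulo its center, so its irreducible representations are finite dimensional. Hence $L=L^+$. The space of $L$-coinvariants of the vector space $U/[U,U]$ is an abelian quotient of $G$, so it vanishes. Thus the commutators of $L$ with $U$ generate $U/[U,U]$, and they generate $U$ by nilpotency. Now apply theorem \ref{main} and lemma \ref{gen}.
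\end{proof}

\begin{corollary}\label{filtration}
Let $G$ be a single group of kind (1) or (3) in theorem \ref{main}. Every closed subset $S\subset\hat G$ with $1\notin S$ is contained in $\hat G_p$ for some $p<\infty$.
\end{corollary}
\begin{proof}
The archimedean case is due to Cowling \cite{Cow}; see \cite{Go}. Otherwise, let $\pi$ be the direct sum of the members of $S$. It has a spectral gap. Volumes grow at most exponentially, so it is enough to show that its smooth coefficients decay at a common exponential rate. For tree groups this is theorem \ref{decay}.

For algebraic groups we use an argument of Caprace and Thom \cite[\S3]{CT}. Let $B$ be an Iwahori subgroup, and $\mu_w$ the uniform probability measure on $BwB$, for $w$ in the affine Weyl group. By theorem \ref{main}, the representation $\rho=\pi\otimes\bar\pi$ on Hilbert--Schmidt operators has a spectral gap. As in lemma \ref{nu}, $\|\rho(\mu_w)\|<1$ whenever a reduced word for $w$ involves all the generators. This holds for all long enough $w$, because proper standard parabolic subgroups of the affine Weyl group are finite. Since $\mu_{ww'}=\mu_w*\mu_{w'}$ when lengths add, $\|\rho(\mu_w)\|$ decays exponentially.

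Finally, let $P$ be the projection onto a finite dimensional $B$-invariant space that contains the unit vectors $\xi,\eta$. For $g\in BwB$ we have $|\langle\pi(g)\xi,\eta\rangle|^2\le\langle\rho(g)P,P\rangle=\langle\rho(\mu_w)P,P\rangle$.
\end{proof}

\section{Proof of theorem \ref{decay}}\label{paths}
Throughout this section, $G$ is as in theorem \ref{decay}. We describe a basis of $\cH_w(\alpha,\beta)$ by paths in a graph. The bound \eqref{mackey} does not depend on $w$, and this severely restricts the graph.

\subsection{The Graph of Types}
Choose an orthogonal basis of each space $\cH_{s_i}(\alpha,\beta)$. We call its elements \emph{arrows of color $i$} from $\alpha$ to $\beta$, and \emph{$i$-loops} if $\alpha=\beta$. Taking adjoints shows that if there is an arrow from $\alpha$ to $\beta$, then there is one of the same color from $\beta$ to $\alpha$.

A \emph{path} is a sequence of arrows $x_m:\beta_{m-1}\to\beta_m$, for $1\le m\le n$, whose colors $i_m$ alternate. We identify it with the product $\gamma=x_1\cdots x_n$. By lemma \ref{factor}, the paths from $\alpha$ to $\beta$ whose colors spell $w$ form an orthogonal basis of $\cH_w(\alpha,\beta)$, and
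\begin{equation}\label{norm}
\|\gamma\|_2^2=\prod_{m=1}^n\|x_m\|_2^2\Big/\prod_{m=1}^{n-1}d_{\beta_m}.
\end{equation}
A \emph{circuit} is a closed path of positive even length.

\begin{lemma}\label{circuit}
Two circuits that start at the same type with the same color give the same sequence of arrows when repeated periodically.
\end{lemma}
\begin{proof}
Otherwise, suitable powers of them are distinct circuits of a common length $L$. Concatenation then gives $2^j$ circuits of length $jL$, contradicting \eqref{mackey}.
\end{proof}

\begin{lemma}\label{arrow}
Let $x$ be an arrow of color $i$, and $\beta$ one of its endpoints. For every representation $\pi$ we have $\|\pi(x)\|^2\le q_i\|x\|_2^2/d_\beta$. If $\beta$ has no $i$-loop, then $\|\pi(x)\|^2\le\|x\|_2^2/d_\beta$.
\end{lemma}
\begin{proof}
Passing to $x^*$ if necessary, assume that $x=xe_\beta$. If $\beta$ has no $i$-loop, then $x^*x\in e_\beta\cH(K_i)e_\beta=\mathbb Ce_\beta$. Evaluation at $1$ gives $x^*x=\|x\|_2^2e_\beta/d_\beta$, as required. In general, $x$ is a sum of $q_i$ left translates of elements of $\cH(B)e_\beta$, with disjoint supports. The same computation applies to each of them, and we conclude by Cauchy--Schwarz.
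\end{proof}

\subsection{Types With Two Loops}
Suppose that $\beta$ has a $0$-loop $y_0$ and a $1$-loop $y_1$, and put $d=d_\beta$. Every closed path at $\beta$ is a circuit, or becomes one when a loop is appended. By lemma \ref{circuit}, it is an alternating word in $y_0$ and $y_1$. Hence
\begin{equation}\label{one}
\dim\cH_w(\beta,\beta)=1\qquad\text{for all }w .
\end{equation}
In particular $e_\beta\cH(K_i)e_\beta$ has dimension two. So $\Ind_B^{K_i}\beta=\tau_i\oplus\tau_i'$, with $\tau_i$ and $\tau'_i$ irreducible and inequivalent, say $\dim\tau_i\le\dim\tau_i'$. Put
\[
u_i=\dim\tau_i'/\dim\tau_i,\qquad r_i=u_i/q_i .
\]
Then $\dim\tau_i=(q_i+1)d/(u_i+1)$, and this is at least $d$. So $r_i\le1$, with equality exactly when $\tau_i$ extends $\beta$.

\begin{lemma}\label{loop}
For every representation $\pi$ we have $\|\pi(y_i)\|^2\le r_iq_i\|y_i\|_2^2/d$.
\end{lemma}
\begin{proof}
Write $e_\beta=f+f'$, where $f$ and $f'$ are the minimal projections belonging to $\tau_i$ and $\tau_i'$. Then $\|f\|_2^2=d/(u_i+1)$ and $\|f'\|_2^2=du_i/(u_i+1)$. The loop $y_i$ is orthogonal to $e_\beta$, so it is a multiple of $u_if-f'$. This element has squared $L^2$ norm $du_i$, and operator norm at most $u_i$.
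\end{proof}

Embed the space of $\beta$ in that of $\tau_i$. For $g\in K_i$, let $\Phi(g)$ be the compression of $\tau_i(g)$ to this subspace. Extend $\Phi$ to $G$ by $\Phi(g_1\cdots g_n)=\Phi(g_1)\cdots\Phi(g_n)$, where $g_m\in K_{i_m}\setminus B$ and the $i_m$ alternate. This is well defined, and $\Phi(bgb')=\beta(b)\Phi(g)\beta(b')$. We claim that
\begin{equation}\label{HS}
\|\Phi(g_1\cdots g_n)\|_{HS}^2=d\,r_{i_1}\cdots r_{i_n}.
\end{equation}
The left side is constant on each double coset. For $n=1$, the claim follows from the orthogonality relation $\int_{K_i}\|\Phi\|_{HS}^2=(q_i+1)d^2/\dim\tau_i=d(u_i+1)$. For larger $n$ it follows by induction, since $\int_B\|X\beta(b)Y\|_{HS}^2\,db=\|X\|_{HS}^2\|Y\|_{HS}^2/d$.

The next lemma is the source of the universal constant.

\begin{lemma}\label{half}
If $\beta$ is not trivial, then $\min(r_0,r_1)\le1/2$.
\end{lemma}
\begin{proof}
Both $\Phi(g)$ and $\Phi(g)\Phi(g)^*\Phi(g)$ lie in the space of operators in \eqref{mackey}, which is a line by \eqref{one}. So the contraction $\Phi(g)$ is a multiple of a partial isometry. Assume that $r_0,r_1>1/2$. We show by induction on $n=|g|$ that $\|\Phi(g)\|=1$, so that $\Phi(g)$ is itself a partial isometry.

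For $n=1$, we have $\dim\tau_i<2d$. Hence the space of $\beta$ meets its translate by $\tau_i(g)$, and $\|\Phi(g)\|=1$.

For $n\ge2$, write $\Phi(g)=XYZ$ with $X=\Phi(g_1)$ and $Z=\Phi(g_n)$. By induction $Y$, $XY$ and $YZ$ are partial isometries. By \eqref{HS}, the ranks of $XY$ and $YZ$ exceed half the rank of $Y$. So inside the range of $Y$ there is a subspace of more than half the dimension on which $X$ is isometric, and this subspace meets the range of $YZ$. A unit vector in the intersection is $YZ\zeta$ for a unit vector $\zeta$. Then $\|\Phi(g)\zeta\|=1$, which completes the induction.

The numbers \eqref{HS} are now ranks, hence positive integers. Letting $n\to\infty$ gives $r_0=r_1=1$. Thus $\beta$ extends to both $K_0$ and $K_1$, and therefore to $G$. By our hypothesis on $G$, it is trivial.
\end{proof}

\subsection{The Estimate}
\begin{proposition}\label{path}
Every path $\gamma\in\cH_w(\alpha,\beta)$ of length $n$ satisfies
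\[
\|\pi(\gamma)\|^2\le\theta^{2(n-3)}q_w\|\gamma\|_2^2 .
\]
\end{proposition}
\begin{proof}
Let $j\ge1$ be the first index such that $\beta_j$ has an $i_j$-loop, and put $j=n$ if there is none. Put $D_m=d_{\beta_m}$ for $m<j$, $D_j=1$, and $D_m=d_{\beta_{m-1}}$ for $m>j$. Define the \emph{cost} $c_m$ of the $m$-th step by
\[
\|\pi(x_m)\|^2=c_m\,q_{i_m}\|x_m\|_2^2/D_m .
\]
By \eqref{norm}, $\|\pi(\gamma)\|^2\le c_1\cdots c_n\,q_w\|\gamma\|_2^2$.

Call an index $m>j$ \emph{bad} if $\beta_{m-1}$ has an $i_m$-loop. By lemma \ref{arrow}, all costs are at most $1$, and $c_m\le1/2\le\theta^4$ unless $m=j$ or $m$ is bad. So we may assume that there is a last bad index $l$. It is enough to show that the $L=l-j-1$ steps strictly between $j$ and $l$ contribute together at most $\theta^{4\lfloor L/2\rfloor}$. This is clear unless two consecutive indices among them are bad.

For each bad $m$ we form a circuit $C_m$ at $\beta_j$. It follows $x_{j+1},\dots,x_{m-1}$, takes an $i_m$-loop, retraces its steps back to $\beta_j$, and ends with an $i_j$-loop. Comparing $C_m$ with $C_l$ by lemma \ref{circuit}, we see that $x_m$ is a loop for every bad $m<l$.

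Suppose now that $m$ and $m+1$ are bad and smaller than $l$. Then $x_mx_{m+1}$ is a circuit made of two loops at one type $\beta'$. Compare it with the rotation of $C_l$ that starts with $x_m$. By lemma \ref{circuit}, all the $L$ steps are loops at $\beta'$.

If $\beta'$ is not trivial, then two consecutive steps cost at most $r_0r_1\le1/2\le\theta^4$, by lemmas \ref{loop} and \ref{half}. If $\beta'$ is trivial, we may scale these arrows so that $x_m=\mu_{i_m}$, and then $q_{i_m}\|x_m\|_2^2/D_m=1$. In this case we estimate their product directly:
\[
\|\pi(x_{j+1}\cdots x_{l-1})\|^2\le\nu(\pi)^{2\lfloor L/2\rfloor}\le\theta^{4\lfloor L/2\rfloor}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{decay}]
Let $g\in BwB$ with $n=|w|\ge1$. Let $P$ and $P'$ be the projections onto two irreducible $B$-subspaces, of types $\beta$ and $\alpha$. Choose unit vectors $\xi_0$ and $\eta_0$ in these subspaces, fixed by $\pi(e_\beta)$ and $\pi(e_\alpha)$ respectively. Let $c$ be their matrix coefficient. The restriction of $\bar c$ to $BwB$ lies in $\cH_w(\alpha,\beta)$. By Parseval's identity, \eqref{mackey} and proposition \ref{path},
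\[
\int_{BwB}|c|^2=\sum_\gamma\frac{|\langle\pi(\gamma)\xi_0,\eta_0\rangle|^2}{\|\gamma\|_2^2}\le d_\alpha d_\beta\,\theta^{2(n-3)}q_w .
\]
By Schur orthogonality on $B\times B$, the left side is $q_w\|P'\pi(g)P\|_{HS}^2/(d_\alpha d_\beta)$. Since $\theta^{-3}<2$, we get $\|P'\pi(g)P\|\le2d_\alpha d_\beta\theta^n$. Now decompose $\langle B\xi\rangle$ and $\langle B\eta\rangle$ into orthogonal irreducible subspaces, and sum. The statements about $\theta$ follow from lemma \ref{nu}.
\end{proof}

\section{The Optimal Exponent in Rank One}\label{rankone}
We use the notation of section \ref{algprelim}. The types in the next theorem are described in the appendix; $D$ is a central division algebra of degree $d\ge2$.

\begin{theorem}\label{table}
Every non-trivial $\pi\in\hat G$ outside the spherical complementary series lies in $\hat G_p$, where $p=2h/\Delta_0$ is given by the table
\[
\begin{array}{c|cccccccc}
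 &SL_2(k)&SL_2(D)&{}^2A_2&{}^2A_3&C_2&C_3&D_4&D_5\\ \hline
h&2&2d^2&4&6&6&10&10&14\\
\Delta_0&2&d^2&2&2&4&4&4&4\\
p&2&4&4&6&3&5&5&7
\end{array}
\]
\end{theorem}

Tempered representations lie in $\hat G_2$. So we fix a non-tempered $\pi$, with data $\sigma$ and $\Delta$, and show that $\Delta<\Delta_0$ forces $\sigma=1$. The method is related to the restriction of complementary series to subgroups, as in the work of Speh and Venkataramana \cite{SV} on real groups.

\subsection{Mean Values Over Unipotent Subgroups}
Define a non-degenerate form on $V_N$ by $b(x,y)=\langle x,w^{-1}y\rangle$, using Casselman's pairing. It satisfies $b(mx,y)=b(x,wm^{-1}w^{-1}y)$. Taking $m=a$ shows that the two possible summands of $V_N$ are $b$-orthogonal.

On the space of $\sigma$ we may therefore write $b(x,y)=(Jx,y)$, where $J$ is invertible and $J\sigma(m)=\sigma(wmw^{-1})J$. By Schur's lemma, we may scale the inner product so that $J$ is unitary. Put $U(n)=J\sigma(m(n))$. This is a locally constant function on $N\setminus\{1\}$ with unitary values. For $|n|$ large, $\langle\pi(n)\xi,\eta\rangle=\langle\pi(wm(n))\xi,\eta\rangle$. So \eqref{cas} gives
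\begin{equation}\label{asym}
\langle\pi(n)\xi,\eta\rangle=|n|^{-\Delta}\big((U(n)v,v')+o(1)\big)\qquad\text{as }|n|\to\infty,
\end{equation}
where $v$ and $v'$ are the images of $\xi$ and $\eta$ in the space of $\sigma$.

\begin{lemma}\label{mean}
Let $N'\le N$ be a closed subgroup normalized by $a$, whose Haar measure $dn$ is multiplied by $q^{h'}$ under $a$. Assume that $h'>\Delta$. Then $\sigma(a^2)=1$. Moreover, let $R(N')$ be the mean of $\sigma(m(n))$ over $(N'\setminus\{1\})/\langle a\rangle$, for the measure $|n|^{-h'}dn$. Then $JR(N')$ is positive definite, and in particular invertible.
\end{lemma}
\begin{proof}
Let $N'_r$ be the ball of radius $r$ in $N'$, and $E_r$ the projection onto its fixed vectors. Let $I_r(v)$ be the average of $|n|^{-\Delta}(U(n)v,v)$ over $N'_r$. It converges because $h'>\Delta$. Put $\zeta=\sigma(a^{-2})$, a scalar of modulus one. By \eqref{asym} and dominated convergence,
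\begin{equation}\label{limit}
q^{j\Delta}\zeta^{-j}\|E_{q^jr}\xi\|^2\longrightarrow I_r(v)\qquad\text{as }j\to\infty .
\end{equation}

Fix $n_0\in N'\setminus\{1\}$. Let $r$ be so small that $U$ and $|\cdot|$ are constant on $N'_rn_0N_r'$. Apply Cauchy--Schwarz to $\langle\pi(a^jn_0a^{-j})E_{q^jr}\xi,E_{q^jr}\eta\rangle$, multiply by $q^{j\Delta}$ and let $j\to\infty$. This gives
\[
|n_0|^{-\Delta}|(U(n_0)v,v')|\le|I_r(v)I_r(v')|^{1/2}.
\]
Taking $v'=U(n_0)v$, we see that $I_r(v)\ne0$ for $v\ne0$. Now \eqref{limit} forces $\zeta=1$, and $I_r(v)>0$ for all small $r$.

The function $(U(n)v,v)(|n|/r)^{h'-\Delta}1_{|n|\le r}$ and the measure $|n|^{-h'}dn\,dr/r$ are invariant under $(n,r)\mapsto(ana^{-1},qr)$. Integrating over two fundamental domains gives
\[
\int_{r_0}^{qr_0}r^{\Delta-h'}\vol(N_r')I_r(v)\,\frac{dr}r=\frac1{h'-\Delta}\int_{1\le|n|<q}(U(n)v,v)|n|^{-h'}dn .
\]
The left side is positive when $r_0$ is small.
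\end{proof}

Below, $E/k$ denotes a separable quadratic extension, and $\omega_E$ is the quadratic character of $k^*$ whose kernel is the group of norms from $E$. Let $H$ be $SL_2(k)$, $SL_2(E)$ or $SU_3(E/k)$, and put $h'=2,4,4$ respectively. Let $M_H$ be its diagonal torus and $N_H$ its upper unipotent subgroup. We call an algebraic $k$-homomorphism $\phi:H\to G$ \emph{compatible} if it has finite central kernel and takes the cocharacter $\diag(y,y^{-1})$, or $\diag(y,1,y^{-1})$, to $\kappa$. It then maps $M_H$, $N_H$ and $\bar N_H$ into $M$, $N$ and $\bar N$.

\begin{lemma}\label{small}
Let $\phi$ be compatible, with $h'>\Delta$. If $H=SU_3(E/k)$, assume also that the scalar character $\sigma\circ\kappa$ is not $\omega_E$. Then $\sigma\circ\kappa=1$, and $U=1$ on $\phi(N_H)\setminus\{1\}$.
\end{lemma}
\begin{proof}
Identify $M_H$ with $k^*$ or $E^*$ through the last diagonal entry. If $n\in N_H$ has upper right entry $t\ne0$, then $m(\phi(n))=m_0\phi(t)$ for a fixed $m_0\in M$. By lemma \ref{mean}, $R(\phi(N_H))$ is invertible. So $\chi(t)$ has non-zero mean, for every character $\chi$ of $M_H$ that occurs in $\sigma\circ\phi$.

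For $SL_2$, the mean is taken with respect to Haar measure on $M_H/\varpi^{2\mathbb Z}$, so $\chi=1$.

For $SU_3$, we have $N_H=\{(x,t)\in E^2:t+\bar t=cx\bar x\}$ for some $c\in k^*$. The norm map pushes Haar measure on $E$ to a multiple of $(1+\omega_E(y))\,dy$. So the mean is a multiple of
\[
\int_{E^*/\varpi^{2\mathbb Z}}\chi(t)\big(1+\omega_E(c(t+\bar t))\big)\,d^*t .
\]
The substitution $t\mapsto yt$, with $y\in k^*$, shows that the second term vanishes unless $\chi|_{k^*}=\omega_E$. We have excluded this, so again $\chi=1$.

Thus $\sigma\circ\phi$ is trivial on $M_H$, and $U$ is constant on $\phi(N_H)\setminus\{1\}$. Its value is unitary and, by lemma \ref{mean}, positive. So it is $1$.
\end{proof}

\subsection{The Upper Bounds}
For $SL_2(D)$ we will apply lemma \ref{mean} to subspaces of $D$ that need not come from reductive subgroups.

\begin{lemma}\label{subspace}
Let $\tau$ be an irreducible representation of $D^*$ with $\dim\tau>1$. There are a unit vector $e$ and a $k$-subspace $N'\subset D$, of dimension at least $d^2/2$, such that $\langle\tau(t)e,e\rangle=0$ for all $t\in N'\setminus\{0\}$.
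\end{lemma}
\begin{proof}
Write $D=\bigoplus_{i=0}^{d-1}k_d\Pi^i$, where $k_d/k$ is unramified of degree $d$, $\Pi^d=\varpi$, and $\Pi$ acts on $k_d$ by a generator $F$ of the Galois group. Put $D^{(0)}=\mathcal O_D^*$ and $D^{(l)}=1+\Pi^l\mathcal O_D$ for $l\ge1$.

The statement is unaffected by twisting $\tau$ by a character. So let $l\ge0$ be minimal such that some twist is trivial on $D^{(l+1)}$, and replace $\tau$ by this twist. No twist is trivial on $D^{(l)}$; for $l=0$ this is because $\dim\tau>1$. Let $e$ be a unit eigenvector of the abelian group $D^{(l)}/D^{(l+1)}$, with character $\psi$. Let $S\le D^*$ be the stabilizer of $\psi$. It contains $k^*D^{(1)}$, and $\langle\tau(t)e,e\rangle=0$ for $t\notin S$.

Let $L_i\subset\mathbb F_{q^d}$ consist of $0$ and the residues of the units $x\in k_d$ with $x\Pi^i\in S$. If $l=0$, each $L_i$ is $0$ or $\mathbb F_{q^d}$. If $l\ge1$, write $\psi(1+y\Pi^l)=\psi_0(\tr(by))$, with $\psi_0$ a non-trivial character of $\mathbb F_q$. Then $L_i=\{x:bx=F^i(b)F^l(x)\}$. In both cases $L_i$ is an $\mathbb F_q$-subspace.

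Suppose that $S=D^*$, so that $D^{(l)}$ acts by the scalar $\psi\neq1$. If $l=0$, then $\psi$ factors through the norm to $\mathbb F_q^*$. If $l\ge1$, then $d$ divides $l$ and $b\in\mathbb F_q$, so $\psi$ factors through the trace. In both cases $\psi$ extends to a character of $D^*$ through the reduced norm. This contradicts the choice of $l$.

So $S$ is a proper subgroup. The indices $i$ with $L_i\ne0$ form a subgroup of $\mathbb Z/d$, and each non-zero $L_i$ has the size of the subfield $L_0$. Either this subgroup or this subfield is proper, so $\sum\dim L_i\le d^2/2$. Let $N_i\subset k_d$ be the $k$-span of a lift of a basis of a complement to $L_i$, and put $N'=\bigoplus N_i\Pi^i$. The leading term of a non-zero element of $N'$ lies outside $S$, hence so does the element.
\end{proof}

\begin{proof}[Proof of theorem \ref{table}]
Assume that $\Delta<\Delta_0$. By lemma \ref{hua}, it is enough to show that $\sigma(m(n))=1$ for all $n$. This holds if $U=1$ on a dense subset of $N$, because $U$ is locally constant and $m(n)=1$ for some $n$.

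For $SL_2(k)$, apply lemma \ref{small} to the identity map. For type $C_2$, apply it to the maps from the groups $SL_2(E)$ given by lemma \ref{subgroups}.

In types ${}^2A_2$ and ${}^2A_3$, lemma \ref{subgroups} gives a compatible map from $SL_2(k)$, so $\sigma\circ\kappa=1$. In types $C_3$, $D_4$ and $D_5$, it gives compatible maps from $SU_3(E/k)$ for two non-isomorphic fields $E$. For at least one of them $\sigma\circ\kappa\ne\omega_E$, so again $\sigma\circ\kappa=1$. In these five types, lemma \ref{small} now applies to every compatible map from a group $SU_3$. By lemma \ref{subgroups}, $U=1$ on a dense set.

It remains to treat $SL_2(D)$. Here $N=D$ and $m(t)=\diag(t^{-1},t)$. Lemma \ref{mean} applies to every subspace $N'$ of dimension at least $d^2/2$, since $h'=2\dim N'>\Delta$. We have $U(gng^{-1})=\sigma(g)U(n)\sigma(g)^{-1}$ for $g\in M$, so $JR(N)$ is a positive scalar. Hence $R(N)^*R(N')$ is positive definite.

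As $\sigma(a^2)=1$, we can embed $\sigma$ in the restriction to $M$ of an irreducible representation $\tau_1\otimes\tau_2$ of the compact group $(D^*/\varpi^{2\mathbb Z})^2$. This restriction is a sum of conjugates of $\sigma$ by diagonal elements of $GL_2(D)$. Each of them belongs to the corresponding conjugate of $\pi$, which has the same $\Delta$. So $R(N)^*R(N')$ is positive definite on all of $\tau_1\otimes\tau_2$, where $R(N')$ now denotes the mean of $\tau_1(t^{-1})\otimes\tau_2(t)$.

By Schur orthogonality we may take $\tau_1=\tau_2=\tau$, and then $R(N)$ is the flip divided by $\dim\tau$. Testing on $e\otimes e$, we find that $|\langle\tau(t)e,e\rangle|^2$ has positive mean on $N'$, for every unit vector $e$. Lemma \ref{subspace} gives $\dim\tau=1$, and therefore $\sigma(m(t))=1$.
\end{proof}

\subsection{Optimality}
\begin{proposition}\label{sharp}
\begin{enumerate}
\item Over every non-archimedean local field, the group of type $D_5$ has an irreducible representation without $B$-fixed vectors that lies in no $\hat G_p$ with $p<7$.
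\item For a ramified quadratic extension $E/\mathbb Q_2$, the group $SU_3(E/\mathbb Q_2)$ has a representation without $B$-fixed vectors, with a smooth matrix coefficient that is not $o(2^{-|g|/4})$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This group is ${}^4D_5$ in the tables of \cite{Ti79}. Over an unramified splitting field, its simple affine roots have gradients
\[
\pm\varepsilon_1-\varepsilon_2,\qquad\varepsilon_2-\varepsilon_3,\qquad\varepsilon_3-\varepsilon_4,\qquad\varepsilon_4\pm\varepsilon_5 .
\]
Frobenius exchanges the two middle roots. It permutes the four outer roots cyclically, exchanging the two pairs. Hence it sends $\varepsilon_2$ to $-\varepsilon_4$, and $\varepsilon_3$ to $-\varepsilon_3$.

By \cite[\S3.5]{Ti79}, the reductive quotient of $K_0$ has derived group $SU_3$, given by the middle roots. That of $K_1$ has the root system $A_1^4$, given by the outer roots. Thus $q_0=q^3$ and $q_1=q^4$. The weight $\varepsilon_3$ maps the common maximal torus of the two quotients to the norm one torus of $\mathbb F_{q^2}/\mathbb F_q$. Composing with a non-trivial character of the latter gives a character $\beta$ of $B$.

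Since $\varepsilon_3$ is orthogonal to the outer roots, $\beta$ extends to $K_1$. Since it is fixed by the reflection in $\varepsilon_2-\varepsilon_4$, the representation $\Ind_B^{K_0}\beta$ has two constituents. On the torus of $SU_3(\mathbb F_q)$, $\beta$ is a non-trivial character of the middle entry. So these constituents have dimensions $q^2-q+1$ and $q(q^2-q+1)$ \cite{SF}. Therefore $\beta$ has loops of both colors, with $r_0=q^{-2}$ and $r_1=1$.

Consider the scalar function $\Phi$ of section \ref{paths}. By \eqref{HS}, $|\Phi(g)|$ is comparable to $q^{-|g|/2}$, while $q_w$ is comparable to $q^{7|w|/2}$. So $\Phi\in L^p$ exactly when $p>7$.

The function $\Phi$ is positive definite, being an amalgamated free product of positive definite functions; compare \cite{Boc}. Indeed, one realizes its Gram matrix on a finite subtree by attaching one star at a time. At each step, two Hilbert spaces are glued along the line of the common edge, with orthogonal complements.

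Let $(\pi,\xi)$ be the cyclic representation defined by $\Phi$. The vector $\xi$ generates $\tau_i$ under $K_i$, so it is an eigenvector of both loops. These generate $e_\beta\cH(G)e_\beta$, so $\pi(e_\beta)$ is the projection onto $\mathbb C\xi$. Hence $\pi$ is irreducible. Also, $\Phi$ is obtained, up to a scalar, by convolving on both sides the coefficient of any two vectors that are not orthogonal to $\xi$. So $\pi\notin\hat G_p$ for $p<7$.

Finally, $\beta$ is non-trivial on the maximal compact subgroup of $M$, which fixes an apartment. By \eqref{mackey}, $\cH_w(\beta,1)=0$ for all $w$. So $\pi$ has no $B$-fixed vectors.

(2) Let $\sigma$ be a unitary character of $M=E^*$ that extends $\omega_E$. By Keys \cite{Keys} (see also \cite[\S12.2]{Rog}), the Langlands quotient with data $\sigma$ and $s=1/2$ is unitary. It has no $B$-fixed vectors, as $\sigma$ is ramified. The tree is $3$-regular, so $\delta(m)=2^{-|m|}$ for $m=a^{-j}$. By \eqref{cas}, some smooth coefficient has absolute value $\delta(m)^{1/4}=2^{-|m|/4}$ at these points, for large $j$.
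\end{proof}

\begin{remark}
The constants $7$ and $2^{-1/4}$ are optimal as universal constants. We do not claim that every entry of the table is attained, nor that $2^{-1/4}$ is the best rate on each individual tree.
\end{remark}

\section{Restriction to Lattices}\label{lat}
We deduce theorem \ref{lattice} from the fact that strong absorption survives when the second representation is only defined on a lattice.

\begin{proposition}\label{induce}
Let $\Gamma$ be a lattice in a group $G$ with strong absorption. Let $\pi$ be a representation of $G$, and $\tau$ a representation of $\Gamma$. If $\xi_n$ is almost invariant under $\pi|_\Gamma\otimes\tau$, then some subsequence is almost invariant under $1\otimes\tau$.
\end{proposition}
\begin{proof}
Let $X\subset G$ be a Borel fundamental domain for $G/\Gamma$, with its probability measure. Write $gx=(g\cdot x)c(g,x)$, with $g\cdot x\in X$ and $c(g,x)\in\Gamma$. The representation $\rho=\Ind_\Gamma^G\tau$ acts on functions on $X$ by $(\rho(g)f)(g\cdot x)=\tau(c(g,x))f(x)$. The unit vectors $f_n(x)=(\pi(x)\otimes1)\xi_n$ satisfy
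\[
\|(\pi\otimes\rho)(g)f_n-f_n\|^2=\int_X\|(\pi\otimes\tau)(c(g,x))\xi_n-\xi_n\|^2dx\longrightarrow0 .
\]
Strong absorption gives $\int_X\|(\pi(x^{-1}gx)\otimes1)\xi_n-\xi_n\|^2dx\to0$ for every $g$. Along a subsequence, the integrand tends to $0$ for almost every pair $(g,x)$. Fixing a suitable $x$, we see that the subgroup of those $g$ with $(\pi(g)\otimes1)\xi_n-\xi_n\to0$ has full measure. So it is all of $G$, and in particular it contains $\Gamma$. The claim follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{lattice}]
(1) Let $\tau$ be irreducible and finite dimensional, with $\bar\tau\prec\pi|_\Gamma$. Then $1\le\bar\tau\otimes\tau\prec\pi|_\Gamma\otimes\tau$. By proposition \ref{induce}, $1\prec\tau$, so $\tau$ is trivial.

(2) Fix $\gamma\ne1$ in $\Gamma$. Exhaust $\Gamma$ by an increasing sequence of finitely generated subgroups $\Lambda_n$ that contain $\gamma$. Decomposing the regular representation of a finite quotient in which $\gamma$ survives, we find an irreducible finite dimensional representation $\tau_n$ of $\Lambda_n$ with $\operatorname{Re}\tr\tau_n(\gamma)\le0$. Put $\tau=\bigoplus_n\Ind_{\Lambda_n}^\Gamma\tau_n$.

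If $\bar\tau$ lies in the closure of the restrictions, then $\bar\tau\prec\pi|_\Gamma$ for some $\pi$. Then $\bar\tau_n\prec\pi|_{\Lambda_n}$, so $\pi|_{\Lambda_n}\otimes\tau_n$ has almost invariant vectors. The states that they define on the matrix algebra of $\tau_n$ tend to its unique invariant state, the normalized trace. A diagonal choice gives an almost invariant sequence $\xi_n$ for $\pi|_\Gamma\otimes\tau$ with $\operatorname{Re}\langle(1\otimes\tau(\gamma))\xi_n,\xi_n\rangle\le1/2$. This contradicts proposition \ref{induce}.

Finitely generated subgroups of a product of linear groups are residually finite, by Malcev's theorem. Finitely generated discrete subgroups of a tree group are virtually free, hence also residually finite.
\end{proof}

\appendix
\section{The groups of rank one and their subgroups}
We recall Tits' classification \cite{Ti66,Ti79} in a form that includes characteristic two; see also \cite[\S26]{KMRT}. The first family consists of the groups $SL_2(D)$, where $D$ is a central division algebra of degree $d\ge1$. For these, $h=2d^2$.

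Every other group is the simply connected group attached to a non-degenerate pseudo-quadratic space $(\mathcal V,f,Q)$ of Witt index one over a division algebra $D$. The data are as follows, the bar being the standard involution.
\[
\begin{array}{c|c|c|c|c}
\text{type}&D&\epsilon&\Lambda&\dim_D\mathcal V\\ \hline
{}^2A_2,\ {}^2A_3&\text{separable quadratic field}&1&\{t:t+\bar t=0\}&3,\ 4\\
C_2,\ C_3&\text{quaternion algebra}&1&\{t:t+\bar t=0\}&2,\ 3\\
D_4,\ D_5&\text{quaternion algebra}&-1&k&4,\ 5
\end{array}
\]
Here $f$ is an $\epsilon$-hermitian form on the right $D$-space $\mathcal V$. The map $Q:\mathcal V\to D/\Lambda$ satisfies $Q(xc)=\bar cQ(x)c$ and $Q(x+y)=Q(x)+Q(y)+f(x,y)$, and we have $f(x,x)=t+\epsilon\bar t$ for $t\in Q(x)$.

Write $\mathcal V=(e_+D\oplus e_-D)\perp\mathcal V_0$, where $Q(e_\pm)=0$, $f(e_-,e_+)=1$ and $Q$ is anisotropic on $\mathcal V_0$. The cocharacter $\kappa(y)$ multiplies $e_\pm$ by $y^{\pm1}$ and fixes $\mathcal V_0$. It is the coroot of the long relative root, so it lifts to $\bG$. An element $n\in N$ is determined by
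\[
ne_-=e_-+v+e_+t,\qquad v\in\mathcal V_0,\quad -t\in Q(v),
\]
and all such pairs $(v,t)$ occur. Hence $h=\dim_k\mathcal V_0+2\dim_k\Lambda$, which gives the values in theorem \ref{table}.

\begin{lemma}\label{subgroups}
\begin{enumerate}
\item In type $C_2$, the subgroups $\phi(N_H)$ for compatible maps from the groups $SL_2(E)$ cover a dense subset of $N$.
\item In the other five types above, the same holds for the groups $SU_3(E/k)$.
\item In types ${}^2A_2$ and ${}^2A_3$ there is a compatible map from $SL_2(k)$. In types $C_3$, $D_4$ and $D_5$, at least two non-isomorphic fields $E$ occur in (2).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Here $N=\Lambda$. Every $t\in\Lambda\setminus k$ normalizes some separable quadratic subfield $E\subset D$ and acts on it non-trivially. Then $Et=t^{-1}E\subset\Lambda$. So $g\mapsto\diag(1,t)^{-1}g\diag(1,t)$ takes the elementary matrices of $SL_2(E)$ into $N$ and $\bar N$. It defines a compatible map with $t\in\phi(N_H)$.

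(2) The conditions $f(v,v)\ne0$ and $t\ne\bar t$ define a dense subset of $N$. For $n$ in this subset, $E=k(t)$ is a separable quadratic field. The form $f$ makes $\mathcal W=e_+E\oplus vE\oplus e_-E$ a non-degenerate $\epsilon$-hermitian space over $E$. Let $SU(\mathcal W)\cong SU_3(E/k)$ act $D$-linearly on $\mathcal WD$, and trivially on its orthogonal complement. This action preserves $f$.

For $x\in\mathcal W$, the class $Q(x)$ has a representative $y\in E$. The equation $y+\epsilon\bar y=f(x,x)$ determines $y$ modulo $E\cap\Lambda$. So the action preserves $Q$ on $\mathcal W$, and hence on $\mathcal V$. As $SU_3$ is connected and simply connected, we obtain a compatible map $\phi$ to $G$. The group $N_H$ is transitive on the isotropic lines of $\mathcal W$ other than $e_+E$, so $n\in\phi(N_H)$.

(3) For the unitary types, apply the formula in (1) to $SL_2(k)$, with any non-zero $t\in\Lambda$. In type $C_3$ every separable quadratic field occurs, since it embeds in $D$ and has elements outside $k$ of any given non-zero trace.

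In types $D_4$ and $D_5$, choose orthogonal $v_1,v_2\in\mathcal V_0$ with $f(v_i,v_i)\ne0$, and $t_i\in Q(v_i)$. Both fields $E_i=k(t_i)$ occur. Suppose that they are isomorphic. By the Skolem--Noether theorem, there is $x\in D^*$ with $\bar xt_1x\equiv ct_2$ modulo $k$, for some $c\in k^*$.

Multiplying $x$ on the right by an element of $E_2^*$ multiplies $c$ by its norm. Multiplying $x$ on the right by an element $j$ that normalizes $E_2$ and acts on it non-trivially multiplies $c$ by $j^2$, which is not a norm. The norms have index two in $k^*$, so we can arrange that $c=-1$. Then $Q(v_1x+v_2)=0$, contradicting anisotropy.
\end{proof}

\end{document}
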